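\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\gen}[1]{\partial_{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\proof}{\noindent\emph{Proof.} }

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\numberwithin{equation}{section}
\begin{document}

\title{\bf Kadomtsev-Petviashvili equations with arbitrary variable
coefficients and infinite dimensional symmetry algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a generalized Kadomtsev-Petviashvili (KP) equation with 13
coefficients, each an arbitrary analytic function of all three
independent variables. Near a generic point its Lie point symmetry
algebra either has dimension at most four, or is infinite dimensional.
The second alternative holds for exactly five explicit families of
equations, up to point transformations. Three arbitrary functions occur
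only for the KP equation, and the cases with two are listed. Contrary to
a published theorem, Virasoro symmetry does not characterize the KP
equation, even when the coefficients are independent of $x$.
\end{abstract}

\section{Introduction}
Kadomtsev-Petviashvili equations with variable coefficients model long
waves in straits of varying depth and width \cite{David87,David89}. The
KP equation itself,
\begin{equation}\label{KP}
(u_t+uu_x+u_{xxx})_x+\eps u_{yy}=0,\qquad \eps=\pm1,
\end{equation}
has a Kac-Moody-Virasoro symmetry algebra with three arbitrary functions
of time \cite{David85}. G\"ung\"or and Winternitz \cite{GW02} asked how
much of this algebra survives for the equation
\begin{equation}\label{GW}
\begin{split}
&[u_t+p(t)uu_x+q(t)u_{xxx}]_x+\sigma u_{yy}+au_y\\
&\qquad+bu_{xy}+cu_{xx}+eu_x+fu+h=0,
\end{split}
\end{equation}
where $\sigma,a,b,c,e,f,h$ depend on $y$ and $t$. They found classes with
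one, two and three arbitrary functions. They also concluded that a
Virasoro subalgebra is present only if eq.~\eqref{GW} can be transformed
into eq.~\eqref{KP}. This conclusion is restated in \cite{Gungor06}.

Dependence on $x$ was considered in \cite{GW04} for the equation with
three coefficients $(u_t+puu_x+qu_{xxx})_x+\sigma u_{yy}=0$. Variable
coefficient KP-Burgers equations with Virasoro or Kac-Moody symmetries
were identified in \cite{BGO13}. A different line of work fixes the
algebra in advance and constructs invariant equations, either for the KP
algebra \cite{David88,Lou04} or for realizations of the Witt algebra in
$\mathbb R^3$ \cite{ZH14}.

In this article we remove all restrictions on the arguments of the
coefficients, and we do not prescribe the algebra. Give $\gen x$,
$\gen y$, $\gen t$ and $u$ the weights $1,2,3$ and $2$, so that
eq.~\eqref{KP} has weight 6. Adding every term of lower weight, we obtain
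\begin{equation}\label{gen}
\begin{split}
&u_{xt}+p(uu_x)_x+qu_{xxxx}+\sigma u_{yy}+ru_t+du_{xxx}+kuu_x+mu^2\\
&\qquad+bu_{xy}+cu_{xx}+au_y+eu_x+fu+h=0,\qquad pq\sigma\ne0 .
\end{split}
\end{equation}
All 13 coefficients are real analytic functions of $(x,y,t)$. The class
contains eq.~\eqref{GW} and the equation of \cite{GW04}.

We find all equations \eqref{gen} whose Lie point symmetry algebra is
infinite dimensional (Theorem~\ref{main}) and count the arbitrary
functions (Theorem~\ref{count}). We also show that five independent
symmetries already force infinitely many (Theorem~\ref{gap}). Four of the
five families that arise have $x$-dependent coefficients in general, and
to our knowledge they are new.

The classification also changes the answer for eq.~\eqref{GW}. The
equation
\begin{equation}\label{counter}
(u_t+uu_x+u_{xxx})_x+\eps u_{yy}+\frac{K}{y}\,u_{xx}=0,\qquad
K=\text{const}\ne0,
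\end{equation}
has a Kac-Moody-Virasoro symmetry algebra, but it is not equivalent to
eq.~\eqref{KP} and it fails the Painlev\'e test. Theorem~\ref{corr} gives
the corrected criterion.

All statements are local and concern generic points. We work in a
coordinate box, which may be shrunk finitely many times so that each
analytic function that occurs vanishes either identically or nowhere.
The results thus hold near every point of an open dense set. Symmetries
are smooth vector fields, a dot denotes $d/dt$, and the Virasoro algebra
means the centerless algebra of vector fields $\tau(t)\gen t$.

Section 2 describes the allowed transformations and Section 3 the
determining equations. The equations with an $x$-dependent dispersion
ratio are treated in Section 4, and all others in Section 5. Section 6
bounds the finite dimensional algebras. In Section 7 we return to
eq.~\eqref{GW}.

\section{Allowed transformations and two canonical forms}
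As in \cite{Gazeau92,GW02}, an allowed transformation is a point
transformation between two equations of the class. We determine these by
the direct method, which was applied to eq.~\eqref{KP} itself in
\cite{CK26}.

Let $(\tilde t,\tilde x,\tilde y,\tilde u)=(T,X,Y,U)(t,x,y,u)$. Comparing
the fourth order terms, we see that the total derivative $D_{\tilde x}$
is proportional to $D_x$. Hence $D_xT=D_xY=0$, and $T$, $Y$ depend only
on $y$ and $t$. The product $u_{xx}u_{xxx}$ then arises only from
$\tilde u_{\tilde x\tilde x\tilde x\tilde x}$, with coefficient
$-10X_u(X_xU_u-X_uU_x)(D_xX)^{-6}$, so $X_u=0$. In the same way
$u_xu_{xxx}$ gives $U_{uu}=0$, and $u_{tt}$ gives $T_y=0$. Thus
\begin{equation}\label{at}
\tilde t=T(t),\quad \tilde y=Y(y,t),\quad \tilde x=X(x,y,t),\quad
u=R\tilde u+S,
\end{equation}
where $R$, $S$ are functions of $(x,y,t)$ and $\dot TY_yX_xR\ne0$.

Conversely, \eqref{at} takes each monomial in eq.~\eqref{gen} into a
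multiple of itself plus monomials of lower weight. It therefore preserves
the class, which is normalized in the sense of \cite{PKE10}. We need the
formulas
\begin{equation}\label{law}
\begin{gathered}
\tilde p=\frac{pRX_x}{\dot T},\qquad \tilde q=\frac{qX_x^3}{\dot T},\qquad
\tilde\sigma=\frac{\sigma Y_y^2}{X_x\dot T},\\
\tilde b=\frac{X_xY_t+2\sigma X_yY_y+bX_xY_y}{X_x\dot T},\qquad
\tilde c=\frac{pX_x}{\dot T}\,S+(\text{terms without }S).
\end{gathered}
\end{equation}

Choosing $X$, $R$ and $S$ in turn, we reach the \emph{first canonical
form}
\begin{equation}\label{first}
p=q=1,\qquad c=0 .
\end{equation}
The remaining coefficient $\sigma$ is what we call the dispersion ratio.
If $\sigma_x=0$, a choice of $Y$ gives $\sigma=\eps$.

Suppose that $\sigma=\eps$ and also $b=b_1(y,t)x+b_0(y,t)$. Take $T=t$ and
$X=g(y,t)x+\beta(y,t)$, where $g>0$ and
\[
2\eps g_y+b_1g=0,\qquad Y_y=\sqrt g,\qquad
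2\eps\beta_yY_y+g(Y_t+b_0Y_y)=0 .
\]
After choosing $R$ and $S$ again we obtain the \emph{second canonical
form}
\begin{equation}\label{canon}
\begin{split}
&(u_t+uu_x)_x+q(y,t)u_{xxxx}+\eps u_{yy}+ru_t+du_{xxx}+kuu_x+mu^2\\
&\qquad+au_y+eu_x+fu+h=0,\qquad q>0 .
\end{split}
\end{equation}

Between two equations of this form, \eqref{law} gives $X_x=Y_y^2/\dot T$
and $X_y=-\eps X_xY_t/(2Y_y)$. Hence $X_{xy}=0$, and the transformations
are
\begin{equation}\label{res}
\tilde t=T(t),\quad \tilde y=A(t)y+C(t),\quad
\tilde x=\frac{A^2}{\dot T}\,x+\beta(y,t),\quad
\tilde q=\frac{qA^6}{\dot T^4}.
\end{equation}
Here $T$, $A$, $C$ and the value of $\beta$ at one fixed $y$ are arbitrary
functions of $t$. They determine $\beta_y$, $R$ and $S$.

\section{Determining equations for the symmetries}
\subsection{The general equations}
The flow of a symmetry consists of allowed transformations. By Section 2,
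every symmetry of an equation in either canonical form is
\begin{equation}\label{V}
V=W+[(\alpha-\dot\tau)u+S(x,y,t)]\gen u,\qquad
W=\tau(t)\gen t+\eta(y,t)\gen y+\xi\gen x ,
\end{equation}
with $\xi_x=\alpha(t)$. We denote the symmetry algebra by $L$. It has the
ideals
\[
L_1=\{\tau=0\},\qquad L_2=\{\tau=\eta=0\},
\]
and both are respected by \eqref{at}. The \emph{number of arbitrary
functions} is the number of infinite dimensional spaces among $L/L_1$,
$L_1/L_2$ and $L_2$.

Let $\Delta$ be the left hand side of the equation. The invariance
condition \cite{Olver86} is $\mathrm{pr}\,V\Delta=-2\dot\tau\Delta$. The
coefficient of $u_{xx}$ gives $S=\xi_t+b\xi_y$, and the other
coefficients give
\begin{gather}
Wq=(3\alpha-\dot\tau)q,\qquad
W\sigma=(2\eta_y-\alpha-\dot\tau)\sigma,\label{Dq}\\
Wr=-\alpha r,\quad Wk=-\alpha k,\quad Wm=-2\alpha m,\quad
Wd=(2\alpha-\dot\tau)d,\label{Dr}\\
Wb+(\dot\tau-\eta_y)b=\eta_t+2\sigma\xi_y,\label{Db}\\
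Wa+(\alpha+\dot\tau-\eta_y)a=\sigma\eta_{yy}+r\eta_t,\label{Da}\\
We+\dot\tau e=\ddot\tau+\sigma\xi_{yy}+a\xi_y+r\xi_t-2S_x-kS,\label{De}\\
Wf+(\alpha+\dot\tau)f=r(\ddot\tau-\dot\alpha)-S_{xx}-kS_x-2mS,\label{Df}\\
Wh+2\dot\tau h=-\Lambda S.\label{Dh}
\end{gather}
Here $\Lambda$ is the linear part of the equation,
\[
\Lambda=\gen x\gen t+q\gen x^4+\sigma\gen y^2+r\gen t+d\gen x^3
+b\gen x\gen y+a\gen y+e\gen x+f .
\]

If $\sigma=\eps$, then in both canonical forms eq.~\eqref{Dq} becomes
\begin{equation}\label{Eq}
\eta=\gamma(t)y+\nu(t),\qquad \alpha=2\gamma-\dot\tau,\qquad
Wq=(6\gamma-4\dot\tau)q .
\end{equation}
For eq.~\eqref{canon} we can also integrate eq.~\eqref{Db}:
\begin{equation}\label{xi}
\xi=\alpha x-\frac\eps4\dot\gamma y^2-\frac\eps2\dot\nu y+\chi(t),\qquad
S=\xi_t .
\end{equation}
With $\delta=\frac32\gamma-\dot\tau$, eqs.~\eqref{Da}--\eqref{Dh} reduce to
\begin{align}
Wa+\gamma a&=r\eta_t,\label{Ea}\\
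We+\dot\tau e&=a\xi_y-3\dot\delta+(r-k)\xi_t,\label{Ee}\\
Wf+2\gamma f&=r(\ddot\tau-\dot\alpha)-k\dot\alpha-2m\xi_t,\label{Ef}\\
Wh+2\dot\tau h&=-\ddot\delta-r\xi_{tt}-a\xi_{yt}-e\dot\alpha-f\xi_t.
\label{Eh}
\end{align}

\subsection{Arbitrary functions}
Below, a \emph{combination} is a linear combination with analytic
coefficients. In each case a symmetry will be expressed through a finite
vector $w(t)$ of unknown functions. The determining equations then say
that certain combinations of $w$ and its derivatives vanish for all
$x,y,t$.

\begin{lem}\label{diag}
Near a generic value of $t$ there is a substitution $w=\mathcal Uv$, where
$\mathcal U$ and its inverse are matrices of linear differential
operators with analytic coefficients, after which each component $v_i$ is
either free or subject to one monic linear equation
$\mathcal D_iv_i=0$.
\end{lem}
\proof Expansion in powers of $x$ and $y$ gives linear ordinary
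differential equations of bounded order. Choose a maximal subset that is
linearly independent over the meromorphic functions of $t$. It implies
the other equations away from the zeros of a minor. Differential
operators with meromorphic coefficients admit left and right division
with remainder. A matrix of them is therefore diagonalized by invertible
row and column operations \cite[Ch.~3]{Jacobson}. It remains to discard
the poles of the coefficients.\qed

A \emph{family} is a nonzero linear map $\varphi(t)\mapsto V[\varphi]\in L$
given by differential operators with analytic coefficients. By
Lemma~\ref{diag}, $L$ is the sum of a finite dimensional space and the
images of finitely many families.

The \emph{order} of an expression built from a family is the order of the
highest derivative of $\varphi$ in it. A subscript, as in $\eta_M$,
denotes the coefficient of $\varphi^{(M)}$. Differentiation in $t$ raises
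the order of a nonzero expression by one. In an identity, the
coefficients of the derivatives of $\varphi$ vanish separately.

\begin{lem}\label{vir}
If $L$ is infinite dimensional and $L_1$ is finite dimensional, there is
a family $\mathcal T(\tau)$ with $\gen t$-component $\tau$ such that
\begin{equation}\label{witt}
[\mathcal T(\tau_1),\mathcal T(\tau_2)]
=\mathcal T(\tau_1\dot\tau_2-\tau_2\dot\tau_1).
\end{equation}
\end{lem}
\proof Each free component contributes to $\tau$ through a nonzero
operator. If there were two, we could choose one freely and solve
$\tau=0$ for the other, and $L_1$ would be infinite dimensional. So there
is exactly one. Denote its family by $V[\varphi]$, with
$\tau=\mathcal D\varphi$.

Consider the constrained components $v_i$ of $[V[\varphi],V[\psi]]$. If
$\varphi$ has compact support they vanish on an interval, hence
everywhere. They are bidifferential expressions in $\varphi$ and $\psi$,
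so they vanish for all $\varphi$. Thus
$[V[\varphi],V[\psi]]=V[\mathcal B(\varphi,\psi)]$ with $\mathcal B$
bidifferential, and
\[
\mathcal D\mathcal B(\varphi,\psi)
=\mathcal D\varphi\,(\mathcal D\psi)_t-\mathcal D\psi\,(\mathcal D\varphi)_t .
\]
Replace $\varphi^{(i)}\psi^{(j)}$ by $\lambda^i\mu^j$ and keep the terms
of highest degree. If $\mathcal D$ has order $n$, we find that
$(\lambda+\mu)^n$ divides $\lambda^n\mu^n(\mu-\lambda)$. Hence $n=0$, and
$\tau$ can be taken as the parameter.\qed

\subsection{Relative invariants for $\sigma=\eps$}
Call a function $J(x,y,t)$ a \emph{relative invariant} of weight
$c_1\gamma+c_2\dot\tau$ if $WJ=(c_1\gamma+c_2\dot\tau)J$ for all
symmetries, with constants $c_1,c_2$.

\begin{lem}\label{rel}
Let $\sigma=\eps$ and $\dim L\ge4$. In either canonical form, all
relative invariants are independent of $x$. The equation can be brought
to the form \eqref{canon}.
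\end{lem}
\proof By \eqref{Eq}, $\dot\tau$ is a combination of $\tau,\gamma,\nu$. If
$J_x\ne0$, then so is $\xi$. By eq.~\eqref{Db} the same holds for
$\eta_t=\dot\gamma y+\dot\nu$, hence for $\dot\gamma$ and $\dot\nu$. The
functions $\tau,\gamma,\nu$ then determine $V$ and satisfy a first order
linear system, so $\dim L\le3$.

The $x$-derivative of eq.~\eqref{Db} is $Wb_x=-\gamma b_x$. Thus
$b_{xx}=0$, and the reduction of Section 2 applies.\qed

\begin{lem}\label{P}
Let eq.~\eqref{canon} have $\dim L\ge4$. Either it is equivalent to the
KP equation, or there is a function $P(y,t)\ne0$ such that
\begin{equation}\label{WP}
WP=\gamma P\quad\text{for all symmetries.}
\end{equation}
If $P$ is affine in $y$, a transformation \eqref{res} leads to one of two
cases:
\begin{enumerate}
\item[(i)] $\gamma=0$ for all symmetries;
\item[(ii)] $\nu=0$ for all symmetries, and $y>0$.
\end{enumerate}
\end{lem}
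\proof Property \eqref{WP} is preserved by \eqref{res}, with
$\tilde P=AP$. If $q_y=0$, we first arrange $q=1$, and then $\delta=0$.
Consider the list
\[
r,\quad k,\quad m,\quad d,\quad q_y/q,\quad a,\quad f,\quad e,\quad h .
\]
If all its members vanish, we have the KP equation. Otherwise let $J$ be
the first nonzero member. By \eqref{Dr} and \eqref{Eq}--\eqref{Eh}, $J$ is
a relative invariant. The weights are, respectively,
\[
\dot\tau-2\gamma,\ \ \dot\tau-2\gamma,\ \ 2\dot\tau-4\gamma,\ \
4\gamma-3\dot\tau,\ \ -\gamma,\ \ -\gamma,\ \ -2\gamma,\ \ -\dot\tau,\ \
-2\dot\tau .
\]
As a linear form in $\gamma$ and $\dot\tau$, none of them is proportional
to the weight $6\gamma-4\dot\tau$ of $q$. A product of powers of $|J|$ and
$q$ therefore satisfies \eqref{WP}. It is independent of $x$ by
Lemma~\ref{rel}.

If $P=P(t)$, the substitution $\tilde y=y/P$ gives (i). If
$P=P_1(t)(y-y_0(t))$, put $\tilde y=\pm(y-y_0)$. The term of \eqref{WP}
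without $\tilde y$ then gives (ii).\qed

\section{Virasoro symmetries for $\sigma_x\ne0$}
In this section we use the first canonical form, with $\sigma_x\ne0$. We
have $\alpha=\dot\tau/3$ and $\xi=\alpha x+\zeta(y,t)$.

Evaluate the equation for $\sigma$ in \eqref{Dq} at a fixed $x$. It
expresses $\zeta$ as $2\sigma\eta_y/\sigma_x$ plus a combination of
$\eta,\tau,\dot\tau$. Eq.~\eqref{Db} and its $x$-derivative can be solved
for $\eta_t$ and $\zeta_y$. Consequently
\begin{equation}\label{comb}
\eta_t\ \text{ and }\ \eta_{yy}\ \text{ are combinations of }\
\eta,\ \eta_y,\ \tau,\ \dot\tau .
\end{equation}
A symmetry is thus determined by $\tau$ and by the values of $\eta$ and
$\eta_y$ at a fixed $y$, so Lemma~\ref{diag} applies. An element of $L_1$
is determined by the values of $\eta$ and $\eta_y$ at one point, so
$\dim L_1\le2$.

Let $L$ be infinite dimensional, and take $\mathcal T(\tau)$ from
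Lemma~\ref{vir}. If $\eta$ had order $n\ge1$ in $\tau$, then $\eta_t$ would
have order $n+1$, contrary to \eqref{comb}. So $\eta=\eta_0(y,t)\tau$, and
a new variable $Y$ with $Y_t+\eta_0Y_y=0$ gives $\eta=0$.

Now $\zeta=\zeta_0\tau+\zeta_1\alpha$. The shift $\tilde x=x+\zeta_1(y,t)$
removes $\zeta_1$, and the relation
$[\mathcal T(1),\mathcal T(t)]=\mathcal T(1)$ then forces $\zeta_0=0$. We
are left with
\begin{equation}\label{Tx}
\mathcal T(\tau)=\tau\gen t+\tfrac13\dot\tau x\gen x
+\tfrac13(\ddot\tau x-2\dot\tau u)\gen u .
\end{equation}

We split eqs.~\eqref{Dq}--\eqref{Dh} with respect to the derivatives of
$\tau$. The coefficients of $\tau$ show that the equation does not involve
$t$. Those of $\dot\tau$ show that
\[
x^4\sigma,\quad xr,\quad xk,\quad x^2m,\quad xd,\quad x^3b,\quad x^4a,\quad
x^3e,\quad x^4f,\quad x^6h
\]
depend on $y$ alone. The higher derivatives occur only in
eqs.~\eqref{De}--\eqref{Dh} and give
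\[
1+(r-k)x=0,\qquad 2r-k-2mx=0,\qquad 1+rx=0,\qquad e+fx=0 .
\]
Thus $r=-1/x$, $k=0$ and $m=-1/x^2$. A change of $y$ gives
$x^4\sigma=\eps$. All determining equations are now satisfied, and we
have proved the following result.

\begin{thm}\label{tx}
An equation in the first canonical form with $\sigma_x\ne0$ has an
infinite dimensional symmetry algebra if and only if it is equivalent to
\begin{equation}\label{FX}
\begin{split}
&(u_t+uu_x+u_{xxx})_x-\frac{u_t}{x}-\frac{u^2}{x^2}
+\frac{d_0}{x}\,u_{xxx}+\frac{b_0}{x^3}\,u_{xy}\\
&\qquad+\frac{\eps u_{yy}+a_0u_y+e_0(xu_x-u)}{x^4}+\frac{h_0}{x^6}=0,
\end{split}
\end{equation}
where $a_0,b_0,d_0,e_0,h_0$ are arbitrary functions of $y$. This equation
admits the Virasoro algebra \eqref{Tx}, and its symmetry algebra involves
exactly one arbitrary function.
\end{thm}

\section{Kac-Moody and Virasoro symmetries for $\sigma=\eps$}
Let $\sigma=\eps$ and let $L$ be infinite dimensional. By Lemma~\ref{rel}
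we may work with eq.~\eqref{canon}, and Lemma~\ref{diag} applies with
$w=(\tau,\gamma,\nu,\chi)$. For any family, eq.~\eqref{Eq} in the form
\begin{equation}\label{ord}
4\dot\tau+\tau q_t/q=6\gamma-\eta q_y/q
\end{equation}
shows that the order of $\dot\tau$ is at most that of $\eta$.

Take a family, and let $N$ be the order of $\xi$. By \eqref{xi} and
\eqref{ord}, the expressions $\gamma,\nu,\dot\tau,\alpha,\delta$ have order
less than $N$. The coefficient of $\varphi^{(N+2)}$ in eq.~\eqref{Eh} gives
$r=0$. The coefficients of $\varphi^{(N+1)}$ in eqs.~\eqref{Ee} and
\eqref{Ef} then give $k=m=0$. Thus
\begin{equation}\label{rkm}
r=k=m=0 .
\end{equation}

It follows that $a$ and $f$ are relative invariants. Differentiating
eq.~\eqref{Ee} in $x$, we see that $e_x$ is one too:
\begin{equation}\label{afe}
Wa=-\gamma a,\qquad Wf=-2\gamma f,\qquad We_x=-2\gamma e_x .
\end{equation}
By Lemma~\ref{rel}, the functions $d,a,f,e_x$ are independent of $x$.

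\subsection{The function $\chi(t)$ free}
The elements of $L_2$ have the form
\begin{equation}\label{X}
\mathcal X(\chi)=\chi\gen x+\dot\chi\gen u .
\end{equation}
For a general equation \eqref{canon}, the conditions on $\chi$ are
\begin{equation}\label{Xeq}
\begin{gathered}
\chi r_x=\chi k_x=\chi m_x=\chi d_x=\chi a_x=0,\qquad
\chi e_x=(r-k)\dot\chi,\\
\chi f_x=-2m\dot\chi,\qquad \chi h_x=-r\ddot\chi-f\dot\chi .
\end{gathered}
\end{equation}
Either all of them are trivial, or $\dim L_2\le2$. This gives the next
theorem.

\begin{thm}\label{tchi}
The ideal $L_2$ of eq.~\eqref{canon} is infinite dimensional if and only
if the equation is
\begin{equation}\label{F1}
(u_t+uu_x)_x+qu_{xxxx}+du_{xxx}+\eps u_{yy}+au_y+eu_x+h=0,
\end{equation}
with $q,d,a,e,h$ functions of $(y,t)$. In that case $\mathcal X(\chi)$ is a
symmetry for every $\chi$.
\end{thm}

In Sections 5.2--5.4 we assume that $L/L_2$ is infinite dimensional and
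that the equation is not equivalent to the KP equation. There is then a
family with $(\tau,\eta)\ne0$. By \eqref{ord} its $\eta$ is nonzero. If
$\eta$ has order $M$, then $\tau$ has order less than $M$.

The coefficient of $\varphi^{(M)}$ in \eqref{WP} is $\eta_MP_y=\gamma_MP$,
where $\eta_M=\gamma_My+\nu_M$. Hence $P/\eta_M$ is independent of $y$, and
$P$ is affine in $y$. We treat the two cases of Lemma~\ref{P} in turn.

\subsection{The case $\gamma=0$}
Here $\alpha=\delta=-\dot\tau$, the function $\nu$ has order $M$, and $\xi$
has order $N\ge M+1$. Let $\theta(t)$ be the coefficient of
$\varphi^{(M)}$ in $\dot\tau$. The terms of order $M$ in \eqref{afe} show
that $a,f,e_x$ depend on $t$ alone. Eqs.~\eqref{Ee} and \eqref{Eh} read
\begin{align}
We+\dot\tau e&=3\ddot\tau-\tfrac\eps2a\dot\nu,\label{ie}\\
Wh+2\dot\tau h&=\dddot\tau+\tfrac\eps2a\ddot\nu+e\ddot\tau-f\xi_t.\label{ih}
\end{align}

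In the $y$-derivative of eq.~\eqref{ie}, the only term of order $M+1$ is
$e_x\xi_y$. Thus $e_x=0$, and eq.~\eqref{ie} at order $M+1$ gives
$\frac\eps2a\nu_M=3\theta$.

Next take the coefficient of $\varphi^{(N+1)}$ in eq.~\eqref{ih}. If
$N>M+1$, it gives $f\xi_N=0$. If $N=M+1$, it shows that $f\xi_N$ is
independent of $y$, whereas $\xi_N$ is not. In both cases $f=0$. The
coefficient of $\varphi^{(M+2)}$ and the $x$-derivative of eq.~\eqref{ih}
now give
\[
\chi_{M+2}(t)\,h_x=4\theta,\qquad Wh_x=-\dot\tau h_x .
\]
If $\theta\ne0$, then $h_x$ is a nonzero function of $t$ alone. The second
relation becomes $(\tau h_x)_t=0$, which forces $\tau=0$ and contradicts
$\theta\ne0$. Hence $\theta=0$ and $a=0$.

Eq.~\eqref{ord} at order $M$ now gives $q_y=0$. We arrange $q=1$ by a
transformation \eqref{res} with $A=1$. This preserves the condition
$\gamma=0$, so the conclusions above still hold. By \eqref{ord}, every
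family has $\tau=0$. The remaining equations are
\[
\nu d_y=0,\qquad \nu e_y=0,\qquad \xi h_x+\nu h_y=0 .
\]
Since $N>M$, they say that $d,e,h$ depend on $t$ alone. We obtain
\begin{equation}\label{FY}
(u_t+uu_x+u_{xxx})_x+\eps u_{yy}+d(t)u_{xxx}+e(t)u_x+h(t)=0 .
\end{equation}
This is a special case of eq.~\eqref{F1}. It admits the Kac-Moody algebra
spanned by $\mathcal X(\chi)$ and
\begin{equation}\label{Y}
\mathcal Y(\nu)=\nu\gen y-\tfrac\eps2\dot\nu y\gen x
-\tfrac\eps2\ddot\nu y\gen u .
\end{equation}

\subsection{The case $\nu=0$}
Now $\eta=\gamma y$. The terms of order $M$ in $W(q_y/q)=-\gamma q_y/q$ give
$q_y/q=\kappa(t)/y$, and the other terms give $\tau\dot\kappa=0$. If
$\tau=0$, eq.~\eqref{ord} gives $\kappa=6$. So $\kappa$ is constant in all
cases. A transformation \eqref{res} with $A=1$, $C=0$ gives $q=y^\kappa$.
Put $\kappa=6-4s$. By \eqref{ord}, every symmetry satisfies
\begin{equation}\label{sg}
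\dot\tau=s\gamma,\qquad \alpha=(2-s)\gamma,\qquad \delta=\tfrac14\kappa\gamma .
\end{equation}

Eqs.~\eqref{Dr} and \eqref{afe} determine $d,a,f$ in the same way, and the
equation becomes
\begin{equation}\label{Fs}
(u_t+uu_x)_x+y^\kappa u_{xxxx}+d_0y^{4-3s}u_{xxx}+\eps u_{yy}
+\frac{a_0}{y}u_y+eu_x+\frac{f_0}{y^2}u+h=0 .
\end{equation}
For $s\ne0$ the family has $\tau\ne0$, and $d_0,a_0,f_0$ are constants. For
$s=0$ it has $\tau=0$, and they may depend on $t$.

The symmetries have the form
\begin{equation}\label{Vs}
\begin{gathered}
V=\tau\gen t+\gamma y\gen y+\xi\gen x+[2(1-s)\gamma u+\xi_t]\gen u,\\
\xi=(2-s)\gamma x-\tfrac\eps4\dot\gamma y^2+\chi .
\end{gathered}
\end{equation}
The only determining equations left are
\begin{align}
We+s\gamma e&=-\frac\eps4(2a_0+3\eps\kappa)\dot\gamma,\label{se}\\
Wh+2s\gamma h&=\frac\eps4(f_0+2a_0-\eps\kappa)\ddot\gamma
-\frac{\kappa+2}{4}\Bigl(e+\frac{f_0x}{y^2}\Bigr)\dot\gamma
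-\frac{f_0}{y^2}\dot\chi .\label{sh}
\end{align}
Before solving them we normalize $\chi$. The commutator of two fields
\eqref{Vs} has
\begin{equation}\label{br}
\chi=\tau_1\dot\chi_2-\tau_2\dot\chi_1+(2-s)(\chi_1\gamma_2-\chi_2\gamma_1).
\end{equation}

If $L_2$ is infinite dimensional, we subtract $\mathcal X(\chi)$ from the
family and get $\chi=0$.

Let $L_2$ be finite dimensional and $s=0$. The commutators of the family
lie in $L_2$, and so they vanish. By \eqref{br}, $\chi=c_0(t)\gamma$ for
some function $c_0$. The shift $\tilde x=x+c_0/2$ gives $\chi=0$.

Let $L_2$ be finite dimensional and $s\ne0$. Then $L_1=L_2$ by \eqref{sg}.
Lemma~\ref{vir} provides $\mathcal T(\tau)$, with
$\chi=\sum_jB_j(t)\tau^{(j)}$. A shift $\tilde x=x+\beta(t)$ adds
$\tau\dot\beta-\alpha\beta$ to $\chi$, and we use it to remove $B_0$. The
relation $[\mathcal T(1),\mathcal T(\tau)]=\mathcal T(\dot\tau)$ then shows
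that the $B_j$ are constants. By \eqref{br}, the relation
$[\mathcal T(t),\mathcal T(\tau)]=\mathcal T(t\dot\tau-\tau)$ gives
\[
(j-2+2/s)B_j=0,\qquad j\ge2 .
\]
A constant shift of $x$ removes $B_1$, unless $s=2$. Hence either
$\chi=0$, or
\begin{equation}\label{coc}
\chi=B\tau^{(j)},\qquad B\ne0,\qquad (2-j)s=2,\qquad j=1\ \text{ or }\ j\ge3 .
\end{equation}
This step is the classical computation of the first cohomology of vector
fields on the line with values in densities \cite{Fuks}.

\subsection{Solution of the remaining equations}
We split eqs.~\eqref{se} and \eqref{sh} with respect to $\gamma$, its
derivatives and, if $s\ne0$, also $\tau$. These expressions have distinct
orders. For $s\ne0$ the coefficients of $\tau$ give $e_t=h_t=0$.

\medskip\noindent{\bf Case A.} $\chi=0$.

The coefficients of $\gamma$ say that $e$ and $h$ are eigenfunctions of
$y\gen y+(2-s)x\gen x$, with eigenvalues $-s$ and $-2s$. Those of
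$\dot\gamma$ give
\[
y^2e_x=2a_0+3\eps\kappa,\qquad y^2h_x=\eps(\kappa+2)(e+f_0x/y^2),
\]
and that of $\ddot\gamma$ determines $f_0$. The solution is
\begin{equation}\label{A}
\begin{gathered}
f_0=\eps\kappa-2a_0,\qquad
e=(2a_0+3\eps\kappa)\frac{x}{y^2}+\frac{e_0}{y^s},\\
h=2\kappa(\kappa+2)\frac{x^2}{y^4}+\eps(\kappa+2)\frac{e_0x}{y^{s+2}}
+\frac{h_0}{y^{2s}} .
\end{gathered}
\end{equation}
Here $a_0,d_0,e_0,h_0$ are arbitrary constants if $s\ne0$, and arbitrary
functions of $t$ if $s=0$.

\medskip\noindent{\bf Case B.} $j=1$, so that $s=2$, $\kappa=-2$ and
$\chi=B\dot\tau=2B\gamma$.

In the variables $y$, $t$ and $z=x-2B\ln y$ we have
$W=\tau\gen t+\gamma y\gen y-\frac\eps4\dot\gamma y^2\gen z$. The same
splitting gives
\begin{equation}\label{B}
f_0=-2(a_0+\eps),\qquad e=\frac{(2a_0-6\eps)z+e_0}{y^2},\qquad
h=\frac{8\eps Bf_0z+h_0}{y^4},
\end{equation}
with arbitrary constants $a_0,d_0,e_0,h_0$ and $B\ne0$.

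\medskip\noindent{\bf Case C.} $j\ge3$.

The coefficient of $\tau^{(j)}$ in eq.~\eqref{se} gives $e_x=0$, and that
of $\ddot\tau$ gives $2a_0+3\eps\kappa=0$. The coefficient of
$\tau^{(j+1)}$ in eq.~\eqref{sh} gives $f_0=0$. If $j\ge4$, that of
$\tau^{(j)}$ gives $h_x=0$. The equation is then of the form \eqref{F1},
although $L_2$ was assumed finite dimensional.

So $j=3$, $s=-2$, $\kappa=14$ and $\chi=B\dddot\tau$. The coefficients of
$\dddot\tau$ and $\ddot\tau$ in eq.~\eqref{sh} give $Bh_x=7$ and
$e=\eps y^2h_x/16$. Together with the coefficients of $\dot\tau$, this
yields
\begin{equation}\label{C}
a_0=-21\eps,\qquad f_0=0,\qquad e=\frac{7\eps}{16B}\,y^2,\qquad
h=\frac{7x}{B}+h_0y^4,
\end{equation}
with arbitrary constants $d_0,h_0$ and $B\ne0$.

\medskip
In each case all determining equations hold with $\tau$ arbitrary if
$s\ne0$, and with $\tau=0$ and $\gamma$ arbitrary if $s=0$. By \eqref{br},
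the fields \eqref{Vs} satisfy \eqref{witt} if $s\ne0$ and commute if
$s=0$. The KP equation is Case A with $s=3/2$ and
$a_0=d_0=e_0=h_0=0$. Collecting Sections 4 and 5, we arrive at the main
result.

\begin{thm}\label{main}
Near a generic point, eq.~\eqref{gen} has an infinite dimensional Lie
point symmetry algebra if and only if a point transformation takes it
into one of the following equations, where $\kappa=6-4s$.
\begin{enumerate}
\item[I.] Eq.~\eqref{F1}, with the symmetries \eqref{X}.
\item[II.] Eq.~\eqref{Fs} with $s\in\mathbb R$ and the coefficients
\eqref{A}. It has the symmetries \eqref{Vs} with $\dot\tau=s\gamma$ and
$\chi=0$.
\item[III.] Eq.~\eqref{Fs} with $s=2$ and the coefficients \eqref{B}. It
has the symmetries \eqref{Vs} with $\gamma=\dot\tau/2$ and
$\chi=B\dot\tau$.
\item[IV.] Eq.~\eqref{Fs} with $s=-2$ and the coefficients \eqref{C}. It
has the symmetries \eqref{Vs} with $\gamma=-\dot\tau/2$ and
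$\chi=B\dddot\tau$.
\item[V.] Eq.~\eqref{FX}, with the symmetries \eqref{Tx}.
\end{enumerate}
The function $\tau(t)$ is free precisely for the equations equivalent to
II with $s\ne0$, III, IV or V. These admit a Virasoro algebra.
\end{thm}

The transformations \eqref{res} cannot change the exponent in
$q=y^\kappa$. Equations of type II with different $s$ are therefore
inequivalent.

Let us now count the arbitrary functions. For an equation that is not
equivalent to the KP equation, at most one of $L/L_1$ and $L_1/L_2$ is
infinite dimensional. Indeed, all families have $\tau=0$ in Section 5.2
and for $s=0$, while $L_1=L_2$ for $s\ne0$. Two functions thus occur
exactly when both $L_2$ and $L/L_2$ are infinite dimensional.

This leaves eq.~\eqref{FY}, and Case A with $f_0=e_x=h_x=0$. In the latter
case \eqref{A} gives $\kappa=a_0=e_0=0$, that is,
\begin{equation}\label{FK}
(u_t+uu_x+u_{xxx})_x+\eps u_{yy}+\frac{d_0}{\sqrt y}\,u_{xxx}
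+\frac{h_0}{y^3}=0 .
\end{equation}
If $(d_0,h_0)\ne(0,0)$, eq.~\eqref{Dr} or \eqref{Eh} forces $\nu=0$ for this
equation. If $(d,e,h)\ne(0,0,0)$ in eq.~\eqref{FY}, the first nonzero
coefficient imposes a first order equation on $\tau$. Neither equation
then has three arbitrary functions, and we have the following theorem.

\begin{thm}\label{count}
The symmetry algebra of eq.~\eqref{gen} involves three arbitrary
functions if and only if the equation is equivalent to the KP equation.
It involves exactly two if and only if the equation is equivalent to
eq.~\eqref{FY} with $(d,e,h)\ne(0,0,0)$, or to eq.~\eqref{FK} with
$(d_0,h_0)\ne(0,0)$. In the last case it is the Kac-Moody-Virasoro algebra
spanned by $\mathcal X(\chi)$ and
\begin{equation}\label{TK}
\begin{split}
\mathcal T(\tau)={}&\tau\gen t+\tfrac23\dot\tau y\gen y
+\bigl(\tfrac13\dot\tau x-\tfrac\eps6\ddot\tau y^2\bigr)\gen x\\
&+\bigl(-\tfrac23\dot\tau u+\tfrac13\ddot\tau x
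-\tfrac\eps6\dddot\tau y^2\bigr)\gen u .
\end{split}
\end{equation}
\end{thm}

Eqs.~\eqref{F1} and \eqref{FY} are direct extensions of classes found in
\cite{GW02}; see also \cite{BGO13}. For them, the new point is that no
further cases of their kind exist in the class \eqref{gen}.

\section{Finite dimensional symmetry algebras}
Let $L$ be finite dimensional. Its elements are then analytic. By Lie's
theorem, a finite dimensional Lie algebra of analytic vector fields on an
interval has dimension at most three \cite{Olver95}. Thus
$\dim L/L_1\le3$. We assume $\dim L\ge5$ and derive a contradiction.

First let $\sigma_x\ne0$ in the first canonical form. By Section 4 we must
have $\dim L_1=2$, so the elements of $L_1$ realize all values of
$(\eta,\eta_y)$ at each point. They satisfy
$\xi\sigma_x+\eta\sigma_y=2\eta_y\sigma$, and so their projections $W$ span
$\gen x$ and $\gen y$. By eq.~\eqref{Dq}, the function $I=\sigma_x/\sigma$
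satisfies $WI=-\dot\tau I/3$. It therefore depends on $t$ alone, and $\tau$
obeys a first order equation. This gives $\dim L\le3$.

We may thus work with eq.~\eqref{canon} and with the function $P$ of
Lemma~\ref{P}. Suppose that $\dim L_2=2$. Then \eqref{Xeq} requires
$r\ne0$ and $a_x=0$. By eqs.~\eqref{Eq} and \eqref{Ea}, the functions
$\tau,\gamma,\nu$ satisfy a first order linear system. Eq.~\eqref{WP} is a
nontrivial linear relation among them. Hence $\dim L/L_2\le2$ and
$\dim L\le4$.

So $\dim L_2\le1$, and there is a symmetry with $\tau=0$ and $\eta\ne0$.
For it, $\eta P_y=\gamma P$ and $\eta q_y=6\gamma q$. It follows that $P$ is
affine in $y$ and that $q/P^6$ depends on $t$ alone. The latter function
is a relative invariant of weight $-4\dot\tau$, so $\dim L/L_1\le1$.
Therefore
\begin{equation}\label{dims}
\dim L_1\ge4,\qquad \dim L_1/L_2\ge3 .
\end{equation}

In case (i) of Lemma~\ref{P}, the commutator of two elements of $L_1$ is
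$-\frac\eps2\mathcal X(\nu_1\dot\nu_2-\nu_2\dot\nu_1)$. For fixed
$\nu_1\ne0$ it vanishes only if $\nu_2$ is a constant multiple of $\nu_1$.
Hence $\dim L_1/L_2\le\dim L_2+1\le2$.

In case (ii) the commutator is
$2\mathcal X(\chi_1\gamma_2-\chi_2\gamma_1)$. If $\dim L_2=1$, every
$\gamma$ occurring in $L_1$ is constant, and $\dim L_1/L_2\le1$. If
$L_2=0$, then $\chi=c_0(t)\gamma$ on $L_1$, and a shift of $x$ gives
$\chi=0$. The determining equations for $L_1$ are then linear equations
for $\gamma$ of order at most three. They are not all trivial, so
$\dim L_1\le3$. Each case contradicts \eqref{dims}.

Finally, consider the rotation-modified KP equation
\begin{equation}\label{rot}
(u_t+uu_x+u_{xxx})_x+\eps u_{yy}=u .
\end{equation}
Eqs.~\eqref{Eq}--\eqref{Eh} reduce to
$\gamma=\dot\tau=\ddot\nu=\dot\chi=0$, so its algebra has dimension four.
We have proved the following.

\begin{thm}\label{gap}
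Near a generic point, the symmetry algebra of eq.~\eqref{gen} either has
dimension at most four, or is infinite dimensional. An equation with five
independent symmetries is thus equivalent to one of those in
Theorem~\ref{main}. The bound is attained by eq.~\eqref{rot}.
\end{thm}

\section{Applications and conclusions}
\subsection{Coefficients independent of $x$}
In \cite{GW02}, eq.~\eqref{GW} is reduced to
\begin{equation}\label{CG}
(u_t+uu_x+u_{xxx})_x+\eps u_{yy}+au_y+bu_{xy}+cu_{xx}+fu=0,
\end{equation}
with coefficients depending on $(y,t)$. Put $\tilde x=x+\beta(y,t)$ and
$u=\tilde u+S(y,t)$, where
\[
2\eps\beta_y=-b,\qquad S=-(c+\beta_t+\eps\beta_y^2+b\beta_y).
\]
This gives eq.~\eqref{canon} with $q=1$, $r=k=m=d=0$, the same $a$ and
$f$, and
\[
e=\eps\beta_{yy}+a\beta_y,\qquad h=\eps S_{yy}+aS_y+fS .
\]
In particular $\gamma=2\dot\tau/3$ and $\delta=0$.

Suppose that there is a family with $\tau\ne0$. Since $\gen x$ is a
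symmetry and $[\gen x,V]=\mathcal X(\dot\tau/3)$, the ideal $L_2$ is
infinite dimensional. Hence $f=0$. The term of highest order in
eq.~\eqref{Ee} gives $a=0$, and we are left with
\[
\tau e_t+\eta e_y+\dot\tau e=0,\qquad
\tau h_t+\eta h_y+2\dot\tau h=-\tfrac13e\ddot\tau .
\]

If $e\ne0$, the first equation requires $e_y\ne0$ and makes $\nu$ a
combination of $\tau$ and $\dot\tau$. The coefficient of $\ddot\tau$ in the
second equation then gives $e=0$. So $e=0$ in any case. This means
$b=b(t)$, and then $h=-\eps c_{yy}$.

If $h\ne0$, the second equation similarly gives
$\nu=\nu_0(t)\tau-\frac23y_0(t)\dot\tau$ for some functions $\nu_0,y_0$. The
coefficient of $\dot\tau$ yields $h=h_0(t)(y-y_0)^{-3}$. That of $\tau$
yields $\dot h_0=0$ and $\nu_0=\dot y_0$. Conversely, with these values
$\tau$ is free. The transformation \eqref{res} with $T=t$, $A=1$, $C=-y_0$
then leads to eq.~\eqref{FK} with $d_0=0$.

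\begin{thm}\label{corr}
Eq.~\eqref{CG} admits symmetries with $\tau(t)$ arbitrary if and only if
\[
a=f=0,\qquad b=b(t),\qquad c=c_0(t)+c_1(t)y+\frac{K}{y-y_0(t)},
\]
where $K$ is a constant. It is equivalent to the KP equation if and only
if, in addition, $K=0$.
\end{thm}

Theorems 1 and 3 of \cite{GW02} omit the case $K\ne0$, and so does the
maximality assertion in its Theorem 4. The omission occurs in eq.~(4.8)
of that paper. There $\dot\tau$ is multiplied by $yc_{yyy}+3c_{yy}$, which
also vanishes for $c=K/y$.

The counterexample can be checked directly. The substitution
$u=\tilde u-K/y$ takes eq.~\eqref{counter} into eq.~\eqref{FK} with $d_0=0$
and $h_0=-2\eps K$. The field \eqref{TK} multiplies both the KP expression
and the function $y^{-3}$ by $-2\dot\tau$.

\subsection{Virasoro symmetry and the Painlev\'e test}
Take eq.~\eqref{FK} with $d_0=0$, and substitute
$u=\sum_{j\ge0}u_j(y,t)(x+\psi(y,t))^{j-2}$ with $u_0\ne0$. For the KP
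equation the resonances are $j=4,5,6$, and the compatibility conditions
hold identically \cite{Weiss83}. The term $h_0/y^3$ first enters the
recursion at $j=6$, and it does so additively. The last compatibility
condition is therefore $h_0=0$.

Thus eq.~\eqref{counter} has a Kac-Moody-Virasoro algebra and fails the
Painlev\'e test. It was remarked in \cite{Gungor06} that the nonintegrable
equations then known had no such algebra.

\subsection{Comments and outlook}
Within the class \eqref{gen}, the KP equation is characterized by the
presence of three arbitrary functions, as was asserted in \cite{GW02} for
eq.~\eqref{GW}. Invariance under all reparametrizations of time is a
weaker property. It is shared by a continuum of inequivalent equations,
including equations of type V with five arbitrary functions of $y$ in
their coefficients.

We have bounded the dimension of the finite dimensional algebras, but we
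have not listed them. We have also not examined the singular sets $x=0$
and $y=0$ of the normal forms. Both questions remain for further study.

\begin{thebibliography}{99}

\bibitem{David87}
D.~David, D.~Levi, and P.~Winternitz.
\newblock Integrable nonlinear equations for water waves in straits of
varying depth and width.
\newblock {\em Stud. Appl. Math.}, 76:133--168, 1987.

\bibitem{David89}
D.~David, D.~Levi, and P.~Winternitz.
\newblock Solitons in shallow seas of variable depth and in marine straits.
\newblock {\em Stud. Appl. Math.}, 80:1--23, 1989.

\bibitem{David85}
D.~David, N.~Kamran, D.~Levi, and P.~Winternitz.
\newblock Subalgebras of loop algebras and symmetries of the
Kadomtsev-Petviashvili equation.
\newblock {\em Phys. Rev. Lett.}, 55:2111--2113, 1985.

\bibitem{GW02}
F.~G\"ung\"or and P.~Winternitz.
\newblock Generalized Kadomtsev-Petviashvili equation with an infinite
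dimensional symmetry algebra.
\newblock {\em J. Math. Anal. Appl.}, 276:314--328, 2002.
\newblock Numbering refers to arXiv:nlin/0109009.

\bibitem{Gungor06}
F.~G\"ung\"or.
\newblock On the Virasoro structure of symmetry algebras of nonlinear
partial differential equations.
\newblock {\em SIGMA}, 2:014, 2006.

\bibitem{GW04}
F.~G\"ung\"or and P.~Winternitz.
\newblock Equivalence classes and symmetries of the variable coefficient
Kadomtsev-Petviashvili equation.
\newblock {\em Nonlinear Dynam.}, 35:381--396, 2004.

\bibitem{BGO13}
P.~Basarab-Horwath, F.~G\"ung\"or, and C.~\"Ozemir.
\newblock Infinite-dimensional symmetries of a general class of variable
coefficient evolution equations in 2+1 dimensions.
\newblock {\em J. Phys.: Conf. Ser.}, 474:012010, 2013.

\bibitem{David88}
D.~David, D.~Levi, and P.~Winternitz.
\newblock Equations invariant under the symmetry group of the
Kadomtsev-Petviashvili equation.
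\newblock {\em Phys. Lett. A}, 129:161--164, 1988.

\bibitem{Lou04}
S.Y.~Lou and X.Y.~Tang.
\newblock Equations of arbitrary order invariant under the
Kadomtsev-Petviashvili symmetry group.
\newblock {\em J. Math. Phys.}, 45:1020--1030, 2004.

\bibitem{ZH14}
R.~Zhdanov and Q.~Huang.
\newblock On realizations of the Witt algebra in $\mathbb R^3$.
\newblock arXiv:1407.5387, 2014.

\bibitem{Gazeau92}
J.P.~Gazeau and P.~Winternitz.
\newblock Symmetries of variable coefficient Korteweg-de Vries equations.
\newblock {\em J. Math. Phys.}, 33:4087--4102, 1992.

\bibitem{CK26}
Ye.Yu.~Chapovskyi and S.D.~Koval.
\newblock Point symmetries and Lie reductions of Kadomtsev-Petviashvili
equation.
\newblock arXiv:2611.15833, 2026.

\bibitem{PKE10}
R.O.~Popovych, M.~Kunzinger, and H.~Eshraghi.
\newblock Admissible transformations and normalized classes of nonlinear
Schr\"odinger equations.
\newblock {\em Acta Appl. Math.}, 109:315--359, 2010.

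\bibitem{Olver86}
P.J.~Olver.
\newblock {\em Applications of Lie Groups to Differential Equations}.
\newblock Springer, New York, 1986.

\bibitem{Jacobson}
N.~Jacobson.
\newblock {\em The Theory of Rings}.
\newblock American Mathematical Society, New York, 1943.

\bibitem{Fuks}
D.B.~Fuks.
\newblock {\em Cohomology of Infinite-Dimensional Lie Algebras}.
\newblock Consultants Bureau, New York, 1986.

\bibitem{Olver95}
P.J.~Olver.
\newblock {\em Equivalence, Invariants, and Symmetry}.
\newblock Cambridge University Press, Cambridge, 1995.

\bibitem{Weiss83}
J.~Weiss, M.~Tabor, and G.~Carnevale.
\newblock The Painlev\'e property for partial differential equations.
\newblock {\em J. Math. Phys.}, 24:522--526, 1983.

\end{thebibliography}

\end{document}
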